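\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{The lower tail of the peak sidelobe level and the independence approximation for binary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Binary sequences with small aperiodic autocorrelations are needed in radar and communications. Their number is customarily estimated by treating the autocorrelations of a random sequence as independent, an assumption known as Golay's ergodicity postulate. The assumption is false as an exact statement, and limit theorems for typical sequences say nothing about the very rare events to which it is applied. We prove that, for the largest autocorrelation, it nevertheless gives the correct exponent far into the lower tail. Among binary sequences of length $n$, the proportion whose non-trivial autocorrelations are all at most $t\sqrt n$ in absolute value is
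\[
\exp\bigl\{-(1+o(1))(8/\pi)^{1/2}\,n\,t^{-3}e^{-t^2/2}+o(1)\bigr\},
\]
uniformly for $t$ larger than a constant multiple of $(\log\log n)^{1/2}$. This covers proportions from order $1$ down to $\exp\{-n/(\log n)^{O(1)}\}$. It also determines the best peak sidelobe level of a binary code with given redundancy.
\end{abstract}

\noindent\textit{Keywords:} aperiodic autocorrelation; ergodicity postulate; large deviation probability; lower tail; peak sidelobe level; Poisson approximation; relative entropy

\section{Introduction}

A binary sequence is useful for ranging or synchronization if it is nearly orthogonal to each of its own shifts. The inner products with the shifts are called sidelobes, and the largest of their absolute values is the peak sidelobe level. The question of how this quantity is distributed over the $2^n$ sequences of length $n$ goes back to Moon and Moser (1968). A designer is mainly interested in the lower tail, since it shows how many good sequences there are and how long a random search for one will take.

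The usual way to estimate that tail is to multiply the marginal probabilities of the sidelobes. Golay (1977, 1982) introduced this device, under the name of the ergodicity postulate, for the sum of squared sidelobes. Ein-Dor, Kanter and Kinzel (2002) applied it to the peak. However, the $n-1$ sidelobes are functions of only $n$ bits, and they are far from being jointly independent. Indeed, Bernasconi (1987) found that the postulate requires correction in the case of the sum of squares.

Rigorous work on the distribution of the peak has concentrated on its typical value, which is close to $(2n\log n)^{1/2}$. The methods used there do not extend to appreciably lower levels. If the typical value is reduced by a constant factor, then the expected number of sidelobes above the new level grows like a power of $n$. Independence predicts that the chance of seeing none of them is exponentially small in that power. The bounded differences inequality gives only a polynomially small bound, and the additive errors in Poisson and Gaussian approximations are much larger than the probability in question.

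We show that the prediction is correct, including the constant in the exponent, at all levels above a constant multiple of $(n\log\log n)^{1/2}$. At the bottom of this range the expected number of exceedences is within a power of $\log n$ of the total number of sidelobes. To our knowledge, the exponent had not been determined at any level that is a fixed fraction, less than one, of the typical value.

The main obstacle is that the sidelobes can be moved collectively at little cost. A weak sinusoidal bias in the sequence, with relative entropy of order $\sqrt n$, shifts most of them by an amount comparable to their standard deviation. To bound the probability from above, we grant such shifts free of charge and show that there are too few of them to matter. To bound it from below, we steer each sidelobe as though it were alone, superpose the resulting biases, and show that they hardly interfere.

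The literature on sequences with small correlation is surveyed by Schmidt (2016). Bounds for the typical peak were obtained by Moon and Moser (1968), Mercer (2006) and Alon, Litsyn and Shpunt (2010), and its first-order asymptotics by Schmidt (2014). The closest result to ours is Theorem~1.6 of the preprint arXiv:2612.28471 (2026), a paper whose main subject is a bound of order $\sqrt n$ for the least possible peak. That theorem gives a Gumbel limit for the peak of a random sequence, and so treats the case of a bounded expected number of exceedences. Related limit theorems for sample autocovariances and quadratic forms are due to Xiao and Wu (2014) and Koike (2019).

Several general ideas in our proof are borrowed. Representing a change of measure by an adapted drift goes back to F\"ollmer (1985) and Bou\'e and Dupuis (1998). Covering a set of low complexity is central to the theory of nonlinear large deviations; see Chatterjee and Dembo (2016) and Augeri (2020). Gowers (2010) describes the use of duality to separate a structured component from one with small Fourier coefficients.

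\section{Results and applications}

\subsection{Model and main result}

Let $X_1,\ldots,X_n$ be independent and uniformly distributed on $\{-1,1\}$. The sidelobes and the peak sidelobe level are
\[
C_k=\sum_{j=k+1}^nX_jX_{j-k}\quad(1\le k<n),\qquad M_n=\max_{1\le k<n}|C_k|.
\]
For each $k$, the summands of $C_k$ are independent signs. Let $M_n'$ be the version of $M_n$ in which $C_1,\ldots,C_{n-1}$ are replaced by independent variables with the same marginal distributions. Define
\begin{equation}\label{lam}
\lambda_n(t)=(8/\pi)^{1/2}\,n\,t^{-3}e^{-t^2/2}.
\end{equation}

\begin{theorem}
There is an absolute constant $A$ such that, as $n\to\infty$ and uniformly in $t\ge(A\log\log n)^{1/2}$,
\begin{equation}\label{main}
\log P(M_n\le t\sqrt n)=-\lambda_n(t)+o\{1+\lambda_n(t)\}.
\end{equation}
The same formula holds with $M_n'$ in place of $M_n$.
\end{theorem}

The statement about $M_n'$ is elementary, because $\lambda_n(t)$ approximates the expected number of sidelobes that exceed $t\sqrt n$ in absolute value. The content of the theorem is that dependence does not change the exponent, even when this number is as large as $n/(\log n)^{A}$.

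\subsection{Applications}

First take $t=c(\log n)^{1/2}$, where $0<c<\sqrt2$ is fixed. By Theorem~1, the number of binary sequences of length $n$ with peak sidelobe level at most $c(n\log n)^{1/2}$ is
\[
2^n\exp\Bigl\{-(1+o(1))\,\frac{(8/\pi)^{1/2}}{c^3}\,\frac{n^{1-c^2/2}}{(\log n)^{3/2}}\Bigr\}.
\]

Next, suppose that the sequence must also carry information. Let $m_n(r)$ be the least $m$ for which at least $2^{n-r}$ sequences have peak sidelobe level at most $m$. This is the best level that a code with $r$ bits of redundancy can guarantee. Uniformly in $1\le r\le n/(\log n)^A$,
\begin{equation}\label{code}
\frac{m_n(r)^2}{2n}=\log\frac nr-\frac32\log\log\frac nr-\log(\sqrt\pi\,\log2)+o(1).
\end{equation}
To see this, fix $x$ and let $t^2/2$ equal $x$ plus the three explicit terms on the right-hand side. Then $\lambda_n(t)\sim e^{-x}r\log2$. By (\ref{main}), the probability $P(M_n\le t\sqrt n)$ is eventually larger than $2^{-r}$ if $x>0$, and smaller if $x<0$.

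The same calculation describes random search. If $r\to\infty$ within this range, then the least peak among $2^r$ independent random sequences satisfies (\ref{code}) in probability. Finally, choosing $t$ so that $\lambda_n(t)\to e^{-x}$ recovers the known Gumbel limit for $M_n$ mentioned in Section~1.

\subsection{Generalizations and limitations}

In some applications only the lags $k\le n_0$ matter. If $n/(\log n)^{10}\le n_0<n$, then (\ref{main}) holds for $\max_{k\le n_0}|C_k|$, with $\lambda_n(t)$ replaced by
\[
\sum_{k\le n_0}2\bar\Phi\{t(1-k/n)^{-1/2}\}.
\]
Here $\bar\Phi$ denotes the standard normal tail function. The proof is the one given below, with the lags $k>n_0$ omitted in Steps~3 and~4 and with $a_{km}=0$ for those lags in Steps~5--7. The condition on $n_0$ ensures that the short lags discarded in Step~3 remain negligible and that the first bound in (\ref{cost}) remains valid.

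Theorem~1 does not cover values of $t$ of smaller order than $(\log\log n)^{1/2}$, since our estimates lose powers of $\log n$. In particular, it says nothing about the constant predicted by Ein-Dor, Kanter and Kinzel (2002) for the least possible peak. We expect (\ref{main}) to hold whenever $t\to\infty$, but have not proved this.

\section{Proof of Theorem 1}

Steps~1 and~2 are preparatory. Steps~3 and~4 bound the probability from above, and Steps~5--7 bound it from below.

\subsection{Step 1: Preliminaries}

Write $L=\log n$ and $\lambda=\lambda_n(t)$, and let $n$ be large. The letter $D$ denotes absolute constants, which may change from line to line and do not depend on $A$. Sequences indexed by $1,\ldots,n$ are extended by zero to all integers.

If $t>2\sqrt L$, then $\lambda\to0$ and Hoeffding's inequality gives $\sum_kP(|C_k|>t\sqrt n)\le2/n$. The theorem is immediate in this case, so we assume that $t\le2\sqrt L$.

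For $|T-t|\le1/L$, the ratio $\bar\Phi\{T(1-k/n)^{-1/2}\}/\bar\Phi(T)$ is at most $e^{-kT^2/2n}$, and is asymptotic to this bound when $k=O(n/T^2)$. Hence
\begin{equation}\label{sum}
\sum_{k=1}^{n-1}2\bar\Phi\{T(1-k/n)^{-1/2}\}=(1+o(1))\lambda .
\end{equation}
The assertion about $M_n'$ follows from (\ref{sum}). For $k\le n/2$ we use the normal approximation to binomial tails (Feller (1968), Chapter~VII), and for $k>n/2$ we use Hoeffding's inequality.

Put
\begin{gather*}
\mu=\lambda+L,\qquad p=\mu/n,\qquad \tau=n^{1/2}p^{1/4},\\
\eps=L^{-2},\quad\beta=L^3,\quad\delta=L^{-4},\quad\eta=L^{-6},\quad\rho=L^{-11},\quad K=\lceil L^{50}\rceil.
\end{gather*}
Errors of order $\eps\mu$ are admissible in (\ref{main}). Since $p\le L^{-A/2}$, we can choose $A$ so large that
\begin{equation}\label{small}
L^D\sqrt p\le1
\end{equation}
for each of the finitely many constants $D$ that occur.

For a finitely supported sequence $a$, define
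\[
N(a)=\max_\omega\Bigl|\sum_ka_ke^{ik\omega}\Bigr|.
\]
This is the operator norm of convolution with $a$ on $\ell^2(\mathbb Z)$. If $a$ is supported in $[0,n]$, then restricting $\omega$ to a grid of spacing $1/n$ reduces the maximum by at most a factor of $2$.

Besides the inequalities of Hoeffding, Azuma, Bernstein and Freedman and the bounded differences inequality, we use three known results. In them, $\xi$ is a vector of independent uniform signs and $G$ is a standard normal vector.

\begin{itemize}
\item[(a)] If $Q$ is a positive semidefinite matrix and $u>0$, then
\[
P\bigl\{\xi^{\top}Q\xi>(1+\eta)\tr Q+D\|Q\|u/\eta\bigr\}\le2e^{-u}.
\]
This follows from the Hanson--Wright inequality (Rudelson and Vershynin (2013)), since $\|Q\|_{\HS}^2\le\|Q\|\tr Q$.

\item[(b)] If $f$ is convex and $\tilde f(x)=\inf_y\{f(y)+\|x-y\|_2^2/16\}$, then $Ee^{\tilde f(\xi)}\,Ee^{-f(\xi)}\le1$ (Maurey (1991)).

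\item[(c)] If $F$ is locally Lipschitz and $q\ge2$, then the $L^q$ norm of $F(G)-EF(G)$ is at most $D\sqrt q$ times the $L^q$ norm of $\|\nabla F(G)\|_2$ (Pisier (1986)).
\end{itemize}

\subsection{Step 2: A potential for a single lag}

We take $T=t+1/L$ for the upper bound and $T=t-1/L$ for the lower bound. With $G_0$ standard normal and $\delta\le\sigma\le2$, define
\[
U_\sigma(y)=n^{-2}-\log P(|y+\sqrt\sigma\,G_0|\le T).
\]
Apart from the term $n^{-2}$, this is the cost of making a Brownian motion that starts from $y$ lie in $[-T,T]$ at time $\sigma$. Primes denote derivatives in $y$.

\begin{lemma}
The function $U=U_\sigma$ is even, and
\begin{gather}
0\le U''\le1/\sigma,\qquad (U')^2\le2U/\sigma,\qquad |y-\sigma U'(y)|\le T,\label{U1}\\
|U'|\le\beta U,\qquad |U^{(r)}|\le\beta^r\min(1,U)\quad(r=2,3,4).\label{U2}
\end{gather}
If $0\le h\le2/K$ and $\sigma+h\le2$, then $U_{\sigma+h}=\{1+O(h\beta^2)\}U_\sigma$ and
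\begin{equation}\label{U3}
\begin{split}
U_{\sigma+h}&=U_\sigma+\tfrac12h\{U_\sigma''-(U_\sigma')^2\}+O(h^2\beta^4U_\sigma),\\
(U_{\sigma+h}')^2&=(U_\sigma')^2+O(h\beta^4U_\sigma).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $c_r$ be the cumulants of the normal $(y,\sigma)$ distribution conditioned on $[-T,T]$. Differentiation gives
\[
U'=(y-c_1)/\sigma,\qquad U''=1/\sigma-c_2/\sigma^2,\qquad U^{(r)}=-c_r/\sigma^r\quad(r\ge3).
\]
Convolution preserves log-concavity, so $U$ is convex and $c_2\le\sigma$. Every non-negative function with $U''\le1/\sigma$ satisfies $(U')^2\le2U/\sigma$. This proves (\ref{U1}).

The conditioned distribution is log-concave, so $|c_r|\le D\sigma^{r/2}$ and $|U^{(r)}|\le DL^{2r}$ for $r=2,3,4$. With (\ref{U1}), this proves (\ref{U2}) where $U\ge1/2$.

Where $U<1/2$, the probability of leaving $[-T,T]$ is less than $1/2$. It is a sum of two terms $\bar\Phi(v)$, with $v=(T\pm y)/\sqrt\sigma>0$. For $r\le4$, the $r$th derivative in $y$ of such a term is bounded by
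\[
D\delta^{-r/2}(1+v)^r\bar\Phi(v)\le DL^{5r/2}\{\bar\Phi(v)+n^{-2}\}.
\]
The chain rule now gives (\ref{U2}).

Finally, the heat equation gives $\partial_\sigma U=\frac12\{U''-(U')^2\}$. Differentiating this identity and using (\ref{U1}) and (\ref{U2}), we find that $|\partial_\sigma U|\le D\beta^2U$ and $|\partial_\sigma^2U|+|\partial_\sigma(U')^2|\le D\beta^4U$. The remaining assertions follow.
\end{proof}

\subsection{Step 3: Linear and quadratic terms within a block}

Let $I\subset\{1,\ldots,n\}$ be an interval with at most $2n/K$ elements, and let $\mathcal K=\{k:2n/K\le k<n\}$. Define the matrix
\[
B=(n^{-1/2}X_{j-k})_{k\in\mathcal K,\,j\in I}.
\]
It depends only on the variables that precede $I$. The contribution of $I$ to $(n^{-1/2}C_k)_{k\in\mathcal K}$ is $B\xi$, where $\xi=(X_j)_{j\in I}$. Row $k$ of $B$ has squared norm $h_k=|I\cap(k,n]|/n\le2/K$.

The first estimate is a one-sided restricted isometry property; compare Krahmer, Mendelson and Rauhut (2014). The condition on $N(a)$ is what makes the exceptional probability small enough.

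\begin{lemma}
With probability at least $1-e^{-\mu}$, every $a\in\mathbb R^{\mathcal K}$ with $\|a\|_1\le2\beta\mu$ and $N(a)\le\tau$ satisfies
\begin{equation}\label{rip}
\|B^{\top}a\|_2^2\le(1+\eta)\sum_kh_ka_k^2+D\eps\mu/K.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of $a\in(\eps/\beta)\mathbb Z^{\mathcal K}$ with $\|a\|_1\le3\beta\mu$ and $N(a)\le2\tau$. Then $\log|\mathcal A|\le L^D\mu$. For $a\in\mathcal A$, the quantity $\|B^{\top}a\|_2^2$ is a positive semidefinite quadratic form in $X$. Its trace is $\sum_kh_ka_k^2$ and its norm is at most $N(a)^2/n\le4\sqrt p$. Apply (a) with $u=\mu+\log(2|\mathcal A|)$, and use (\ref{small}). With probability at least $1-e^{-\mu}$, inequality (\ref{rip}) then holds throughout $\mathcal A$. Fix such a $B$.

Given $a$ as in the lemma, round its coordinates independently and without bias to adjacent multiples of $\eps/\beta$, obtaining $a^*$. The variances of the coordinates sum to at most $(\eps/\beta)\|a\|_1\le2\eps\mu$. By Bernstein's inequality, with probability at least $1-n^{-4}$, both $N(a^*-a)$ and $\|a^*\|_1-\|a\|_1$ are at most $D(\mu L)^{1/2}$. In that case $a^*\in\mathcal A$. In every case $\|B^{\top}a^*\|_2^2\le\|a^*\|_1^2\le4n^2$. Now (\ref{rip}) follows from $\|B^{\top}a\|_2^2\le E\|B^{\top}a^*\|_2^2$.
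\end{proof}

Let $H$ be the convex function with $H(0)=H'(0)=0$ and $H''=1_{[-\rho,\rho]}$. The next lemma shows that the fluctuations produced by the block cannot cheaply be suppressed.

\begin{lemma}
With probability at least $1-e^{-\mu}$, the matrix $B$ has the following property. If $0\le w_k\le L^{11}$, $\sum_kw_k\le L^{13}\mu$ and $g\in\mathbb R^{\mathcal K}$, then
\[
\log E_\xi\exp\Bigl[-\sum_kw_kH\{(B\xi)_k-g_k\}\Bigr]\le-\frac12\sum_kh_kw_k+D\eps\mu/K.
\]
\end{lemma}

\begin{proof}
Call $x\in\{-1,1\}^n$ regular if $|\sum_{j\in J}x_jx_{j-d}|\le L\sqrt n$ for all intervals $J$ and all $d\ge1$. By Azuma's inequality, at least half of all sequences are regular. By the bounded differences inequality, with probability at least $1-e^{-\mu}$, the sequence $X$ differs from some regular sequence in at most $2(n\mu)^{1/2}=2n\sqrt p$ places. Assume this, and let $B_0$ be the matrix formed from that regular sequence.

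Put $W=\operatorname{diag}(w_k)$, $R=B^{\top}WB$ and $R_0=B_0^{\top}WB_0$. Then $\tr R=\sum_kh_kw_k\le2L^{13}\mu/K$. Distinct rows of $B_0$ have inner product at most $L/\sqrt n$ in absolute value. Hence
\[
\|R_0\|_{\HS}^2\le4L^{24}\mu/K^2+L^{28}\mu p,\qquad
e_0:=\|W^{1/2}(B-B_0)\|_{\HS}^2\le8L^{13}\mu\sqrt p .
\]

Let $\gamma=L^{-15}$. Let $\Pi$ be the spectral projection of $R$ for the eigenvalues not exceeding $\gamma$, and let $s_0$ be the sum of the other eigenvalues. There are at most $s_0/\gamma$ of these, so
\[
s_0\le2\tr\{(1-\Pi)R_0\}+2e_0\le2(s_0/\gamma)^{1/2}\|R_0\|_{\HS}+2e_0.
\]
Using (\ref{small}), we deduce that
\begin{equation}\label{trace}
s_0\le4\|R_0\|_{\HS}^2/\gamma+4e_0\le\eps\mu/K.
\end{equation}

Define
\[
f(\xi)=\inf_{\zeta:\,\Pi\zeta=0}\ \sum_kw_kH\{(B\xi+B\zeta)_k-g_k\}.
\]
This function is convex, depends only on $\Pi\xi$, and does not exceed the sum in the lemma. Since $(H')^2\le2H$ and $\|W^{1/2}B\Pi\|^2\le\gamma$, the function $\sqrt f$ is Lipschitz with constant $(\gamma/2)^{1/2}$. By the Cauchy--Schwarz inequality, $f\le(1+8\gamma)\tilde f$. Thus (b) and Jensen's inequality give
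\begin{equation}\label{maurey}
\log Ee^{-f(\xi)}\le-Ef(\xi)/(1+8\gamma).
\end{equation}

Put $v=B\Pi\xi$ and $\mathcal E=\{\|v\|_\infty\le\rho\}$. The rows of $B\Pi$ have squared norm at most $2/K$, so $P(\mathcal E^c)\le2n\exp(-\rho^2K/4)\le n^{-2}$. For $|v_k|\le\rho$ we have $H(x)\ge v_kx-v_k^2/2$ for all $x$. Since $\Pi$ commutes with $R$, it follows that, on $\mathcal E$,
\[
f(\xi)\ge\tfrac12\xi^{\top}\Pi R\xi-v^{\top}Wg.
\]
The last term is odd in $\xi$, the event $\mathcal E$ is symmetric, and $f\ge0$. Therefore $Ef(\xi)\ge\frac12(\tr R-s_0)-n^{-1}$. The lemma follows from this bound, (\ref{trace}), (\ref{maurey}) and the inequality $\gamma\tr R\le2\eps\mu/K$.
\end{proof}

\subsection{Step 4: The upper bound}

Divide $\{1,\ldots,n\}$ into consecutive intervals $I_1,\ldots,I_K$, each with at most $2n/K$ elements. Let $S_m\in\mathbb R^{\mathcal K}$ be the contribution of the first $m$ intervals to $(n^{-1/2}C_k)_{k\in\mathcal K}$. Put
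\[
h_{km}=|I_m\cap(k,n]|/n,\qquad \sigma_{km}=\delta+\sum_{i>m}h_{ki},
\]
and define
\[
V_m(y)=\sum_{k\in\mathcal K}U_{\sigma_{km}}(y_k),\qquad
Z_m=\sup_{s\in\mathbb R^{\mathcal K}}E\exp\{-V_m(S_m+s)\}.
\]
We shall prove that
\begin{equation}\label{rec}
Z_m\le e^{D\eps\mu/K}(Z_{m-1}+3e^{-\mu}),\qquad1\le m\le K.
\end{equation}

Fix $m$ and $s$. Since $\|S_m\|_\infty\le\sqrt n$ and $U_\sigma$ is even and convex, we may assume that $\|s\|_\infty\le\sqrt n$. Condition on the variables preceding $I_m$, and suppose that the conclusions of Lemmas~2 and~3 hold for $I=I_m$. This excludes an event of probability at most $2e^{-\mu}$.

We first remove the part of the gradient of $V_m$ to which Lemma~2 does not apply. Let $N^*$ be the norm on $\mathbb R^{\mathcal K}$ dual to $N$. Its unit ball is the convex hull of the sinusoids $(\cos(k\omega+\alpha))_{k\in\mathcal K}$. Define $\Psi$ by $\Psi(0)=0$ and $\Psi'(v)=\min(1,2\mu/v)$, and choose $g$ to minimize
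\[
\Psi\{V_m(S_{m-1}+s+g)\}+\tau N^*(g).
\]
Write
\[
y=S_{m-1}+s+g,\qquad\theta=\Psi'\{V_m(y)\},\qquad a=\theta\nabla V_m(y).
\]
Then $\theta V_m(y)\le2\mu$, and so $\|a\|_1\le2\beta\mu$ by (\ref{U2}). Moreover,
\begin{equation}\label{opt}
N(a)\le\tau,\qquad a^{\top}g=-\tau N^*(g),\qquad N^*(g)\le8\mu L/\tau.
\end{equation}
The first two relations are first-order conditions for the minimum. The third follows by comparison with $g=0$, because $V_m(S_{m-1}+s)\le n^3$.

We next integrate over the block. Abbreviate $U_{\sigma_{km}}(y_k)$ and its derivatives to $U_k$, $U_k'$ and $U_k''$, and put $w_k=\theta(U_k''-3\eps U_k)_+$. By (\ref{U2}) and convexity, $\theta U_{\sigma_{km}}''$ is at least $w_k$ on $[y_k-\rho,y_k+\rho]$ and is non-negative elsewhere. Since $S_m+s=y+B\xi-g$, $\theta\le1$ and $a^{\top}g\le0$, we obtain
\[
V_m(S_m+s)\ge\theta V_m(y)+a^{\top}B\xi+\sum_kw_kH\{(B\xi)_k-g_k\}.
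\]

Apply H\"older's inequality, with exponents $1+\eta$ and $1+\eta^{-1}$, to the exponentials of the last two terms. For the linear term use Hoeffding's lemma and Lemma~2. For the other term use Lemma~3 with the weights $(1+\eta^{-1})w_k$, which are at most $2L^{10}$ and have sum at most $4L^{12}\mu$. The result is
\begin{align*}
\log E_\xi e^{-V_m(S_m+s)}
&\le-\theta V_m(y)+\frac{(1+\eta)^2}2\sum_kh_{km}a_k^2-\frac12\sum_kh_{km}w_k+\frac{D\eps\mu}K\\
&\le-\theta\sum_k\bigl[U_k+\tfrac12h_{km}\{U_k''-(U_k')^2\}\bigr]+\frac{D\eps\mu}K\\
&\le-\theta V_{m-1}(y)+\frac{D\eps\mu}K.
\end{align*}
The second line uses $a_k^2\le\theta(U_k')^2\le2\theta U_k/\delta$ and $\eta/\delta=\eps$, and the third uses (\ref{U3}). If $\theta<1$, then $\theta V_{m-1}(y)=2\mu V_{m-1}(y)/V_m(y)\ge\mu$. In all cases, therefore,
\begin{equation}\label{one}
\log E_\xi e^{-V_m(S_m+s)}\le-\min\{V_{m-1}(S_{m-1}+s+g),\mu\}+D\eps\mu/K.
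\end{equation}

It remains to allow for the dependence of $g$ on the past. We claim that there is a deterministic set $\mathcal N$, with $\log|\mathcal N|\le\eps\mu/K$, that always contains a point $g'$ with $\|g-g'\|_\infty\le\eps/(\beta K)$.

If $\mu\le n^{1/4}$, then $N(a)\le2\beta\mu<\tau$. By (\ref{opt}) this forces $g=0$, and we take $\mathcal N=\{0\}$.

If $\mu>n^{1/4}$, we use Maurey's sampling argument (Pisier (1981)). Put $r_0=8\mu L/\tau$, so that $r_0^2=64L^2\mu\sqrt p$. By (\ref{opt}), $g/r_0$ is the mean of a random sinusoid. By Hoeffding's inequality, $r_0$ times some average of $\lceil L^D(1+r_0^2)\rceil$ sinusoids is within $\eps/(2\beta K)$ of $g$ in every coordinate. Round their frequencies and phases to multiples of $n^{-4}$. The set $\mathcal N$ of all vectors of the resulting form has $\log|\mathcal N|\le L^D(1+\mu\sqrt p)\le\eps\mu/K$, as claimed.

By (\ref{U2}), replacing $g$ by $g'$ changes $V_{m-1}$ by a factor of at most $e^{\eps/K}$. It therefore changes the minimum in (\ref{one}) by at most $\eps\mu/K$. Hence
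\[
E_\xi e^{-V_m(S_m+s)}\le e^{D\eps\mu/K}\Bigl\{e^{-\mu}+\sum_{g'\in\mathcal N}e^{-V_{m-1}(S_{m-1}+s+g')}\Bigr\}.
\]
Taking expectations proves (\ref{rec}).

If $M_n\le t\sqrt n$, then $V_K(S_K)\le2/n$, because $(T-t)^2/\delta=L^2$. Also $Z_0=e^{-V_0(0)}$. The lags outside $\mathcal K$ contribute $O(t^2\lambda/K)$ to (\ref{sum}), so $V_0(0)\ge(1-o(1))\lambda$. Iterating (\ref{rec}) gives
\[
P(M_n\le t\sqrt n)\le e^{2/n}Z_K\le e^{D\eps\mu}\bigl\{e^{-(1-o(1))\lambda}+3Kn^{-1}e^{-\lambda}\bigr\}.
\]
This is the upper bound in (\ref{main}).

\subsection{Step 5: Steering each lag separately}

From now on $T=t-1/L$, and the blocks are chosen differently. Let $I_{K+1}$ consist of the last $\lceil\delta n\rceil$ indices, and put $\delta'=|I_{K+1}|/n$. Divide the other indices into consecutive intervals $I_1,\ldots,I_K$, each with at most $2n/K$ elements. For $1\le k<n$ and $1\le m\le K+1$, set
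\[
h_{km}=|I_m\cap(k,n]|/n,\qquad\sigma_{km}=\delta'+\sum_{i=m}^Kh_{ki}.
\]

Let $G_1,\ldots,G_n$ be independent standard normal variables, and put
\[
z_j=(1-K^{-1})\max\{-1,\min(1,KG_j)\}.
\]
These variables are symmetric and are usually close to $\pm1$. They are also $K$-Lipschitz functions of the $G_j$, which will allow us to use (c). Define
\[
\Delta_{km}=n^{-1/2}\sum_{j\in I_m}z_jz_{j-k}.
\]
Starting from $Y_{k1}=0$, define recursively
\[
u_{km}=U_{\sigma_{km}}(Y_{km}),\qquad a_{km}=-U_{\sigma_{km}}'(Y_{km}),\qquad
Y_{k,m+1}=Y_{km}+h_{km}a_{km}+\Delta_{km}.
\]
Thus $Y_{km}$ follows the $k$th sidelobe of $z$, with a drift that depends on that lag alone.

If $h_{k,K+1}=\delta'$, then the last drift moves $Y_{k,K+1}$ into $[-T,T]$, by (\ref{U1}). Otherwise $Y_{k,K+1}=a_{k,K+1}=0$. In both cases
\begin{equation}\label{end}
|Y_{k,K+2}|\le T+|\Delta_{k,K+1}|.
\end{equation}

We now compute the cost of the drift. Fix $k$ and $m\le K$, drop the subscripts, and put $y=Y+ha$. By (\ref{U1}), $y$ lies between $0$ and $Y$, and
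\[
|U_\sigma'(y)|\le|a|,\qquad U_\sigma(y)\le u-ha^2+h^2\delta^{-2}u.
\]
Given the earlier blocks, $\Delta$ has mean zero and variance at most $h$, and it is sub-Gaussian with variance parameter $2/K$. By Taylor's theorem and Lemma~1, the conditional mean of $u_{k,m+1}=U_{\sigma-h}(y+\Delta)$ is at most
\[
U_{\sigma-h}(y)+\tfrac12hU_{\sigma-h}''(y)+D\beta^3K^{-3/2}u
\le U_\sigma(y)+\tfrac12ha^2+D\beta^3K^{-3/2}u.
\]
Consequently
\[
E\bigl(u_{k,m+1}+\tfrac12h_{km}a_{km}^2\bigr)\le(1+D\beta^3K^{-3/2})Eu_{km}.
\]
For the last block, (\ref{U1}) gives $\frac12h_{k,K+1}a_{k,K+1}^2\le u_{k,K+1}$. Also $\sigma_{k1}=\max(\delta',1-k/n)$, so that $u_{k1}\le L^Dp$. Iterating, summing over $k$ and using (\ref{sum}), we obtain
\begin{equation}\label{cost}
Eu_{km}\le L^Dp,\qquad\frac12E\sum_{k,m}h_{km}a_{km}^2\le\lambda+o(1+\lambda).
\end{equation}

We shall also need smoothness. Regard $a_{km}$ and $u_{km}$ as functions of $\Delta_{k1},\ldots,\Delta_{k,m-1}$. Each map $y\mapsto y-h_{ki}U_{\sigma_{ki}}'(y)$ has first derivative in $[0,1]$, and its next two derivatives are bounded by $L^D$. The first partial derivatives of $Y_{km}$ therefore lie in $[0,1]$, and those of orders two and three are bounded by $L^D$. By Lemma~1,
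\begin{equation}\label{smooth}
|a_{km}|\le L^Du_{km}^{1/2},\qquad|\partial^ra_{km}|\le L^D\min(1,u_{km}^{1/2})\quad(r=1,2,3),
\end{equation}
where $\partial^r$ is any partial derivative of order $r$. Moreover, $\log u_{km}$ is $\beta$-Lipschitz for the $\ell^1$ norm.

Finally, $a_{km}$ is an odd function. Multiplying each $z_j$ by $(-1)^{\lfloor j/k\rfloor}$ changes the sign of every $\Delta_{ki}$, and so
\begin{equation}\label{odd}
E(a_{km}\mid|z_1|,\ldots,|z_n|)=0.
\end{equation}

\subsection{Step 6: Interference between lags}

To produce all the drifts at once, we shall add to $z_j$ the bias
\[
b_j=n^{-1/2}\sum_ka_{km}z_{j-k}\qquad(j\in I_m).
\]
This depends only on $z_1,\ldots,z_{j-1}$. Its unwanted effects are measured by
\[
F_{lm}=\frac1n\sum_{k\ne l}a_{km}\sum_{j\in I_m}z_{j-k}z_{j-l}\quad(0<|l|<n),\qquad
Q_l=n^{-1/2}\sum_jb_jb_{j+l}\quad(0<l<n).
\]

Write $\Xi\prec x$ if, for every fixed $c\ge1$ and all large $n$, the $L^q$ norm of $\Xi$ with $q=c\log n$ is at most $(\log n)^Dx$. Such bounds may be multiplied. They are also preserved on taking the maximum of $n^D$ variables that satisfy them uniformly. The aim of this step is to prove that
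\begin{equation}\label{inter}
\max_j|b_j|+\max_{l,m}|F_{lm}|+\max_l|Q_l|\prec\sqrt p.
\end{equation}
We treat the means first, and then the fluctuations.

\begin{lemma}
Let $\Gamma=a_{km}a_{k'm'}$, or let $\Gamma=a_{km}$ and put $k'=k$.
\begin{itemize}
\item[(i)] For every $i$, $|E(\Gamma z_i)|\le L^D\sqrt p\,n^{-1/2}$.
\item[(ii)] Let $r\in\{1,2,3\}$. If $i-i'$ is not of the form $\alpha k+\alpha'k'$ with integers satisfying $|\alpha|+|\alpha'|<r$, then $|E(\Gamma z_iz_{i'})|\le L^D\sqrt p\,n^{-r/2}$.
\item[(iii)] If $k\ne k'$, then $|E(a_{km}a_{k'm'}z_i^2)|\le L^D\sqrt p\,n^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Condition on the magnitudes $|z_j|$, and write $e_j$ for the signs. Put $\Lambda=(u_{km}u_{k'm'})^{1/2}$ or $\Lambda=u_{km}^{1/2}$, according to the form of $\Gamma$. By (\ref{smooth}), $\Gamma$ and its partial derivatives up to order three, with respect to the variables $\Delta$, are bounded by $L^D\Lambda$. Changing three of the $z_j$ changes $\Lambda$ by a factor of at most $2$. By (\ref{cost}), the unconditional mean of $\Lambda$ is at most $L^D\sqrt p$.

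We use the zero-bias identity for a symmetric two-point variable (Goldstein and Reinert (1997)). If $f$ is smooth and $\nu$ is independent and uniform on $[0,1]$, then
\[
E\{e_if(z_i)\}=|z_i|\,Ef'(\nu z_i).
\]
The derivative of $\Gamma$ with respect to $z_i$ is a sum of at most four terms. Each is $n^{-1/2}$ times one of $z_{i\pm k},z_{i\pm k'}$, times a first partial derivative of $\Gamma$ with respect to the variables $\Delta$.

Thus one application of the identity gains a factor $n^{-1/2}$ and changes one magnitude. It replaces the sign $e_i$ by one of $e_{i\pm k},e_{i\pm k'}$, and replaces $\Gamma$ by a partial derivative. This proves (i). In (ii), we apply the identity again to the new sign, and so on. The hypothesis ensures that, after at most $r-1$ moves, the index of this sign still differs from $i'$. We can therefore make $r$ applications, which proves (ii).

For (iii), let $\mathcal F_s$ be generated by all the magnitudes and by $e_1,\ldots,e_s$. By (\ref{odd}), $a_{km}$ is the sum of its martingale differences $d_s$ for this filtration. The signs $e_je_{j-k}$ with $j>s$ are independent of $\mathcal F_s$. Hence $E(a_{km}\mid\mathcal F_s)$ depends on the signs only through the sums $\Delta_{ki}$ truncated at time $s$. It follows that
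\[
d_s=n^{-1/2}z_sz_{s-k}\Gamma_s,
\]
where $\Gamma_s$ is an average of first partial derivatives of $a_{km}$ and depends on the signs only through those sums truncated at time $s-1$. By (\ref{smooth}), $\Gamma_s$ and its first derivatives with respect to the truncated sums are bounded by $L^DE(u_{km}^{1/2}\mid\mathcal F_{s-1})$.

Define $d_s'$ and $\Gamma_s'$ in the same way from $a_{k'm'}$. Then $d_sd_s'=n^{-1}z_s^2z_{s-k}z_{s-k'}\Gamma_s\Gamma_s'$. Since $k\ne k'$, we may apply the zero-bias identity once, to $e_{s-k}$. With the Cauchy--Schwarz inequality and (\ref{cost}), this gives $|E(z_i^2d_sd_s')|\le L^Dp\,n^{-3/2}$. Summing over $s$ proves (iii).
\end{proof}

Part (i) gives $|Eb_j|\le L^D\sqrt p$. For $F_{lm}$ we use (ii) with $r=2$, except when $l=2k$, where we use $r=1$. This gives $|EF_{lm}|\le L^D\sqrt p$. Next,
\[
Q_l=n^{-3/2}\sum_j\sum_{k,k'}a_{km}a_{k'm'}z_{j-k}z_{j+l-k'},
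\]
where $j\in I_m$ and $j+l\in I_{m'}$. Since $l\ne0$, at most $Dn$ pairs $(k,k')$ satisfy an equation $l+k-k'=\alpha k+\alpha'k'$ with $|\alpha|+|\alpha'|\le2$. For these pairs we use (iii) if $k'=k+l$, and (ii) with $r=1$ otherwise. For all other pairs we use (ii) with $r=3$. Hence
\[
|EQ_l|\le n^{-1/2}(Dn\cdot n^{-1/2}+n^2\cdot n^{-3/2})L^D\sqrt p\le L^D\sqrt p.
\]

In view of (c), it now suffices to show that the gradients of $b_j$, $F_{lm}$ and $Q_l$ with respect to $z$ have Euclidean norm $\prec\sqrt p$. Put
\[
\Omega=1+n^{-1/2}\max_JN(z1_J)+n^{-1/2}\max_{J,\,d\ge1}\Bigl|\sum_{j\in J}z_jz_{j-d}\Bigr|,\qquad
\Theta=\sum_{k,m}u_{km},
\]
where $J$ ranges over intervals. The inequalities of Hoeffding and Azuma give $\Omega\prec1$.

The derivative of the map $z\mapsto(\Delta_{km})_k$ is a sum of two restricted convolution operators, and has norm at most $2\Omega$. Hence, by (\ref{smooth}), every vector $c$ satisfies
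\begin{equation}\label{grad}
\Bigl\|\sum_kc_k\nabla a_{km}\Bigr\|_2\le L^D\Omega\min\bigl(\|c\|_2,\Theta^{1/2}\|c\|_\infty\bigr).
\end{equation}
In the same way, (\ref{U1}) gives $\|\nabla\Theta^{1/2}\|_2\le L^D\Omega$. Since $E\Theta\le L^D\mu$, it follows from (c) that $\Theta\prec\mu$.

Write $a_m=(a_{km})_k$. Its Fourier sums have mean zero by (\ref{odd}), and their gradients are $\prec\sqrt\mu$ by (\ref{grad}). Using (c) on a grid of frequencies, we obtain
\begin{equation}\label{flat}
\|a_m\|_2\le N(a_m)\prec\sqrt\mu.
\end{equation}

We can now bound the three gradients. By (\ref{grad}) and (\ref{flat}),
\[
\|\nabla b_j\|_2\le n^{-1/2}\bigl(\|a_m\|_2+L^D\Omega\Theta^{1/2}\bigr)\prec\sqrt p.
\]
In $F_{lm}$, the coefficient of each $a_{km}$ is at most $n^{-1/2}\Omega$ in absolute value. Differentiating the explicit factors $z$ produces two convolutions of $(a_{km})_{k\ne l}$ with restrictions of $z$ to intervals. Thus
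\[
\|\nabla F_{lm}\|_2\le n^{-1/2}\bigl(L^D\Omega^2\Theta^{1/2}+2\Omega\|a_m\|_2\bigr)\prec\sqrt p.
\]
Finally, $\|b\|_2\le\Omega\sum_m\|a_m\|_2\prec\sqrt\mu$, and the derivative of $z\mapsto b$ has operator norm at most
\[
\sum_m\{n^{-1/2}N(a_m)+L^D\Omega^2\}\prec1.
\]
Therefore $\|\nabla Q_l\|_2\prec\sqrt p$. This proves (\ref{inter}).

\subsection{Step 7: The lower bound}

For $l\ge1$, the definition of $b_j$ gives
\begin{equation}\label{lin}
n^{-1/2}\sum_{j\in I_m}b_jz_{j-l}=\frac{a_{lm}}n\sum_{j\in I_m}z_{j-l}^2+F_{lm},\qquad
n^{-1/2}\sum_{j\in I_m}b_jz_{j+l}=F_{-l,m}.
\end{equation}
Multiply the first identity by $a_{lm}$ and sum over $l$ and $m$. Since $\sum_{l,m}|a_{lm}|\le\beta\Theta\prec\mu$, results (\ref{cost}) and (\ref{inter}) yield
\begin{equation}\label{energy}
\frac12E\sum_jb_j^2\le\frac12E\sum_{l,m}h_{lm}a_{lm}^2+L^D\mu\sqrt p\le\lambda+o(1+\lambda).
\end{equation}

Put $b_j^*=b_j1(|b_j|\le K^{-1})$ and $v_j=z_j+b_j^*$, so that $|v_j|\le1$. Given $G_1,\ldots,G_n$, let $x_1,\ldots,x_n$ be independent signs with means $v_1,\ldots,v_n$. We show that $x$ usually has a small peak and that its distribution has small relative entropy.

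By (\ref{small}), (\ref{inter}) and the inequalities of Azuma and Hoeffding, the following bounds hold simultaneously with probability tending to $1$:
\begin{gather*}
b^*=b,\qquad\max_{l,m}|F_{lm}|+\max_l|Q_l|\le K^{-2},\qquad\sum_j(1-z_j^2)\le4n/K,\\
\max_k\max_{m\le K}|\Delta_{km}|\le D(L/K)^{1/2},\qquad\max_k|\Delta_{k,K+1}|\le DL^{-3/2}.
\end{gather*}
On this event, $|a_{km}|\le\delta^{-1}|Y_{km}|\le\delta^{-1}\sum_{i\le K}|\Delta_{ki}|\le L^{30}$. Expand the sidelobes of $v=z+b$ and use (\ref{lin}). Uniformly in $l$,
\[
n^{-1/2}\sum_jv_jv_{j-l}=\sum_m(\Delta_{lm}+h_{lm}a_{lm})+O(L^{30}/K)=Y_{l,K+2}+O(L^{-20}).
\]
By (\ref{end}), this is at most $T+O(L^{-3/2})$ in absolute value.

The effect of passing from $v$ to $x$ is
\[
\sum_j(x_jx_{j-l}-v_jv_{j-l})=\sum_j(x_j-v_j)(x_{j-l}+v_{j+l}).
\]
Given $G_1,\ldots,G_n$, this is a sum of martingale differences bounded by $4$. On the event above, their total conditional variance is at most $4\sum_j(1-v_j^2)\le Dn/K$. By Freedman's inequality, with probability tending to $1$ the sum is $O\{(nL/K)^{1/2}\}$ for every $l$. Since $T=t-1/L$, the probability $\pi_n$ that $x$ has peak sidelobe level at most $t\sqrt n$ tends to $1$, uniformly in $t$.

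Let $\mathcal D$ be the relative entropy of the distribution of $x$ with respect to the uniform distribution. The variable $z_j$ has mean zero and is independent of $(G_i,x_i)_{i<j}$. Hence the conditional mean of $x_j$ given these variables is $b_j^*$. A sign with mean $b$ has relative entropy at most $\frac12b^2(1+b^2)$. By the chain rule, convexity and (\ref{energy}),
\[
\mathcal D\le\tfrac12(1+K^{-2})E\sum_jb_j^2\le\lambda+o(1+\lambda).
\]
On the other hand, relative entropy does not increase when we record only whether the peak is at most $t\sqrt n$. Therefore
\[
\mathcal D\ge-\pi_n\log P(M_n\le t\sqrt n)+\pi_n\log\pi_n+(1-\pi_n)\log(1-\pi_n).
\]
Since $\pi_n\to1$, we conclude that $\log P(M_n\le t\sqrt n)\ge-\lambda-o(1+\lambda)$. Together with Step~4, this proves Theorem~1.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
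\item \emph{A square-root bound for the peak sidelobe level of binary sequences} (2026). Preprint, arXiv:2612.28471.
\item Alon, N., Litsyn, S. and Shpunt, A. (2010). Typical peak sidelobe level of binary sequences. \emph{IEEE Trans. Inform. Theory} \textbf{56} 545--554.
\item Augeri, F. (2020). Nonlinear large deviation bounds with applications to Wigner matrices and sparse Erd\H{o}s--R\'enyi graphs. \emph{Ann. Probab.} \textbf{48} 2404--2448.
\item Bernasconi, J. (1987). Low autocorrelation binary sequences: statistical mechanics and configuration space analysis. \emph{J. Physique} \textbf{48} 559--567.
\item Bou\'e, M. and Dupuis, P. (1998). A variational representation for certain functionals of Brownian motion. \emph{Ann. Probab.} \textbf{26} 1641--1659.
\item Chatterjee, S. and Dembo, A. (2016). Nonlinear large deviations. \emph{Adv. Math.} \textbf{299} 396--450.
\item Ein-Dor, L., Kanter, I. and Kinzel, W. (2002). Low autocorrelated multiphase sequences. \emph{Phys. Rev. E} \textbf{65} 020102.
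\item Feller, W. (1968). \emph{An Introduction to Probability Theory and Its Applications}, Vol.~I, 3rd ed. New York: Wiley.
\item F\"ollmer, H. (1985). An entropy approach to the time reversal of diffusion processes. \emph{Lecture Notes in Control and Inform. Sci.} \textbf{69} 156--163.
\item Golay, M.J.E. (1977). Sieves for low autocorrelation binary sequences. \emph{IEEE Trans. Inform. Theory} \textbf{23} 43--51.
\item Golay, M.J.E. (1982). The merit factor of long low autocorrelation binary sequences. \emph{IEEE Trans. Inform. Theory} \textbf{28} 543--549.
\item Goldstein, L. and Reinert, G. (1997). Stein's method and the zero bias transformation with application to simple random sampling. \emph{Ann. Appl. Probab.} \textbf{7} 935--952.
\item Gowers, W.T. (2010). Decompositions, approximate structure, transference, and the Hahn--Banach theorem. \emph{Bull. Lond. Math. Soc.} \textbf{42} 573--606.
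\item Koike, Y. (2019). Gaussian approximation of maxima of Wiener functionals and its application to high-frequency data. \emph{Ann. Statist.} \textbf{47} 1663--1687.
\item Krahmer, F., Mendelson, S. and Rauhut, H. (2014). Suprema of chaos processes and the restricted isometry property. \emph{Comm. Pure Appl. Math.} \textbf{67} 1877--1904.
\item Maurey, B. (1991). Some deviation inequalities. \emph{Geom. Funct. Anal.} \textbf{1} 188--197.
\item Mercer, I.D. (2006). Autocorrelations of random binary sequences. \emph{Combin. Probab. Comput.} \textbf{15} 663--671.
\item Moon, J.W. and Moser, L. (1968). On the correlation function of random binary sequences. \emph{SIAM J. Appl. Math.} \textbf{16} 340--343.
\item Pisier, G. (1981). Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, Exp.~V. Palaiseau: \'Ecole Polytechnique.
\item Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. \emph{Lecture Notes in Math.} \textbf{1206} 167--241.
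\item Rudelson, M. and Vershynin, R. (2013). Hanson--Wright inequality and sub-Gaussian concentration. \emph{Electron. Commun. Probab.} \textbf{18} no.~82.
\item Schmidt, K.-U. (2014). The peak sidelobe level of random binary sequences. \emph{Bull. Lond. Math. Soc.} \textbf{46} 643--652.
\item Schmidt, K.-U. (2016). Sequences with small correlation. \emph{Des. Codes Cryptogr.} \textbf{78} 237--267.
\item Xiao, H. and Wu, W.B. (2014). Portmanteau test and simultaneous inference for serial covariances. \emph{Statist. Sinica} \textbf{24} 577--599.
\end{list}

\end{document}
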